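\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\cl}{\operatorname{cl}}

\title{Obstructions to colouring multibroom-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A broom is a path with a root at one end and any number of leaves attached to the other, and a multibroom is a tree formed from any number of brooms by identifying their roots.
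The Gy\'arf\'as--Sumner conjecture asserts that, for every tree $H$ and every $n$, there are no $k$-vertex-critical $(H,K_n)$-free graphs once $k$ is large enough.
Apart from two small families, every tree for which this is known is a multibroom of a restricted shape, and in 2024 Nguyen, Scott, and Seymour proved a fractional relaxation for general multibrooms.
In this paper we prove the conjecture for all multibrooms.
This contains the theorems of Kierstead and Penrice on trees of radius two, of Scott on subdivided stars, and of Kierstead and Zhu and of Scott and Seymour on special trees of radius three, and the proof uses none of them.
\end{abstract}

\section{Introduction}\label{sec:intro}

A $k$-colouring of a graph $G$ is a partition of its vertices into at most $k$ independent sets, and the chromatic number $\chi(G)$ is the least $k$ for which there is one.
We call $G$ \emph{$k$-vertex-critical} if $\chi(G)=k$ and deleting any vertex lowers the chromatic number.
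A graph has no $k$-colouring exactly when one of its induced subgraphs is $(k+1)$-vertex-critical, so these graphs are the minimal certificates that a $k$-colouring does not exist.
The simplest of them is the clique $K_{k+1}$, and a basic question about any hereditary class is which others it contains.

A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$, and it is \emph{$(H_1,H_2)$-free} if it is both $H_1$-free and $H_2$-free.
Chudnovsky, Goedgebeur, Schaudt, and Zhong~\cite{CGSZ} determined the graphs $H$ that leave finitely many $4$-vertex-critical $H$-free graphs.
Beaton, Cameron, and van Omme~\cite{BCvO} recently did the same for larger $k$. The finiteness half of their theorem was also proved by Rz\k{a}\.zewski~\cite{Rzazewski}.

\begin{theorem}[\cite{BCvO}]\label{thm:dichotomy}
For each $k\ge 5$, the number of $k$-vertex-critical $H$-free graphs is finite precisely when some graph $P_4+\ell P_1$ contains $H$ as an induced subgraph.
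\end{theorem}

For every other $H$, then, the list of obstructions is infinite at each $k\ge5$.
This can change sharply when a clique is forbidden as well.
As observed in~\cite{BCvO}, the class of $(P_5,K_5)$-free graphs contains infinitely many $5$-vertex-critical graphs~\cite{Hoang2015}, yet it contains no $k$-vertex-critical graph for any $k\ge16$~\cite{Esperet}.
It is natural to ask which graphs $H$ behave like $P_5$ in this respect.
Since there are graphs of arbitrarily large girth and chromatic number~\cite{Erdos}, such an $H$ must be a forest.
Gy\'arf\'as~\cite{Gyarfas1975} and Sumner~\cite{Sumner} independently conjectured the converse, which we state in terms of critical graphs.

\begin{conjecture}[\cite{Gyarfas1975,Sumner}]\label{conj:GS}
For every forest $H$ and every $n\ge1$, there is an integer $k_0$ such that no $(H,K_n)$-free graph is $k$-vertex-critical for any $k>k_0$. Equivalently, $(H,K_n)$-free graphs have bounded chromatic number.
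\end{conjecture}

It is enough to prove the conjecture for trees, but it has been verified for very few of them (see~\cite{Survey} for a survey).
For $\ell,m\ge0$, an \emph{$(\ell,m)$-broom} consists of a path $v_0v_1\cdots v_\ell$ and $m$ further vertices, each adjacent only to $v_\ell$.
Its \emph{root} is $v_0$ and its \emph{length} is $\ell$.
A \emph{multibroom} is obtained from any number of disjoint brooms by identifying their roots.
Gy\'arf\'as~\cite{Gyarfas1987} proved the conjecture for paths and for single brooms.
Kierstead and Penrice~\cite{KP} proved it for trees of radius two, which are the multibrooms whose brooms all have length $1$.
Scott~\cite{Scott} proved it when all the brooms are paths, Kierstead and Zhu~\cite{KZ} when they all have length $2$, and Scott and Seymour~\cite{NewBrooms} when they all have length $1$ or $2$.
Chudnovsky, Scott, and Seymour~\cite{DistantStars} proved it for two brooms, and when all but one of the brooms are paths.
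According to the list in~\cite{NSS}, the only other trees known to satisfy the conjecture are subdivided stars with one extra leaf~\cite{DistantStars} and pairs of paths joined by an edge~\cite{Spirkl}.

Nguyen, Scott, and Seymour~\cite{NSS} pointed out that the case of general multibrooms was open, and they proved that the \emph{fractional} chromatic number is bounded in that case.
For the chromatic number itself, Bierbaumer and Buci\'c~\cite{BB} recently gave a bound for every tree that is polylogarithmic in the number of vertices.
In this paper, we prove Conjecture~\ref{conj:GS} for multibrooms with no restriction on the number of brooms, their lengths, or their numbers of leaves.

\begin{theorem}\label{thm:main}
For every multibroom $H$ and every $n\ge1$, there is an integer $k_0$ such that every $(H,K_n)$-free graph is $k_0$-colourable. Hence there are no $k$-vertex-critical $(H,K_n)$-free graphs for any $k>k_0$.
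\end{theorem}

The proof is short and treats all lengths at once.
We define a closure operator on vertex sets such that closing a set adds only a subgraph of bounded chromatic number.
We then take a cheapest set whose closure is the whole graph, and an exchange argument shows that this set has bounded chromatic number too.
Two ingredients have clear precedents.
Ordering vertices by their first neighbour, as in Claim~\ref{cla:ordered}, is a standard device in this area (compare the gradings of~\cite{DistantStars}).
Working with common neighbourhoods of large sets is in the spirit of the templates of Kierstead and Penrice~\cite{KP}.

Section~\ref{sec:prelim} collects notation and the known results that we need.
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.
In Section~\ref{sec:conc} we answer a question from~\cite{BCvO} and pose some open problems.

\section{Preliminaries}\label{sec:prelim}

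All graphs are finite and simple.
We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of a vertex $v$.
For $X\subseteq V(G)$, we put $N[X]=\bigcup_{v\in X}N[v]$ and $\chi(X)=\chi(G[X])$, and we let $\Gamma(X)$ be the set of vertices adjacent to every vertex of $X$.
Two disjoint sets are \emph{anticomplete} if no edge joins them.

For $t\ge1$, let $M_t$ be the multibroom made from $t$ copies of the $(\ell,t)$-broom for each $\ell\in\{1,\dots,t\}$.
Every multibroom is an induced subgraph of $M_t$ for some $t$.

If every vertex of a digraph has at most $d$ out-neighbours, then each subgraph of the underlying graph has a vertex of degree at most $2d$. This gives the following.

\begin{observation}\label{obs:outdegree}
The underlying graph of a loopless digraph with maximum out-degree at most $d$ is $(2d+1)$-colourable.
\end{observation}

A family $\mathcal F$ of sets \emph{shatters} a set $X$ if every subset of $X$ has the form $X\cap F$ with $F\in\mathcal F$.
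The \emph{VC-dimension} of $\mathcal F$ is the largest size of a set that it shatters, and the VC-dimension of a graph is that of its family of closed neighbourhoods.
We will use two known results, the second of which is the $\varepsilon$-net theorem.

\begin{lemma}[\cite{BLLPT}]\label{lem:VC}
If the graphs in a hereditary class have unbounded VC-dimension, then the class contains all bipartite graphs, all complements of bipartite graphs, or all split graphs.
\end{lemma}

\begin{lemma}[\cite{HW}; see also {\cite[Chapter~10]{Matousek}}]\label{lem:net}
For all $D\ge0$ and $\varepsilon>0$ there is an integer $c$ with the following property.
If $\mathcal F$ is a family of subsets of a finite set $V$ with VC-dimension at most $D$, and $\mu$ is a probability distribution on $V$, then some set of at most $c$ elements meets every $F\in\mathcal F$ with $\mu(F)\ge\varepsilon$.
\end{lemma}

We only need them through the following consequence.

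\begin{lemma}\label{lem:spread}
For all $t,n,b\ge1$ and $\varepsilon>0$ there is an integer $c$ with the following property.
Let $G$ be an $(M_t,K_n)$-free graph, and let $(B_i)_{i\in I}$ be a finite family of non-empty vertex sets, each of size at most $b$.
Then at least one of the following holds.
\begin{itemize}
\item There is a set $F$ of at most $c$ vertices such that every $B_i$ meets $N[F]$.
\item There is a probability distribution on $I$ such that $\Pr(B_i\cap N[v]\ne\emptyset)\le\varepsilon$ for every $v\in V(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
The graph $M_t$ is bipartite, while $K_n$ is both a split graph and the complement of a bipartite graph.
By Lemma~\ref{lem:VC}, the VC-dimension of $G$ is at most some $D=D(t,n)$.
By the Sauer--Shelah lemma (see~\cite[Chapter~10]{Matousek}), the closed neighbourhoods have at most $(p+1)^D$ distinct intersections with any set of $p$ vertices.
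The sets $N[B_i]$ therefore have at most $(p+1)^{Db}$ such intersections.
This is less than $2^p$ for large $p$, so the family $\{N[B_i]:i\in I\}$ has VC-dimension bounded in terms of $t$, $n$, and $b$.

We may assume that $I\ne\emptyset$.
Note that $B_i$ meets $N[v]$ if and only if $v\in N[B_i]$.
If the second outcome fails, then the minimax theorem for zero-sum games gives a probability distribution $\mu$ on $V(G)$ with $\mu(N[B_i])>\varepsilon$ for all $i\in I$.
Lemma~\ref{lem:net} now gives a set $F$ of bounded size that meets every $N[B_i]$, which is the first outcome.
\end{proof}

\section{Colouring $(M_t,K_n)$-free graphs}\label{sec:proof}

This section is devoted to the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $H=M_t$.
We use induction on $n$, the cases $n\le2$ being trivial.
Let $G$ be an $(M_t,K_n)$-free graph.
Every open neighbourhood in $G$ induces an $(M_t,K_{n-1})$-free graph, so there is a positive integer $\tau=\tau(t,n)$ such that
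\[
\chi(N[v])\le\tau\qquad\text{for all }v\in V(G).
\]
From now on, a \emph{constant} is a number that depends only on $t$ and $n$.
Put
\[
s=\tau t,\qquad b=2t^2.
\]
Note that among any $s$ neighbours of a vertex, some $t$ are pairwise non-adjacent.

A \emph{tuft} with \emph{root} $y$ is a sequence $(B_0,\dots,B_{t-1})$ in which each $B_\ell$ is an induced $(\ell,t)$-broom of $G$ with root $y$.
Different brooms of a tuft may overlap or be joined by edges in any way.
The \emph{vertices} of the tuft are those of its brooms, and there are at most $b$ of them.
Its \emph{body} is the set of its vertices other than $y$.
The body always contains a neighbour of $y$.

Tufts are useful because each one can supply a broom of whichever length we need. In particular,
\begin{equation}\tag{$*$}\label{eq:star}
\parbox{0.85\textwidth}{for no vertex $x$ are there $t^2$ pairwise disjoint and anticomplete tufts whose roots lie in $N(x)$ and whose bodies are disjoint from $N[x]$.}
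\end{equation}
Indeed, given such tufts, split them into groups $0,\dots,t-1$ of size $t$, and take the broom $B_\ell$ from each tuft in group $\ell$.
Together with $x$, these brooms induce $M_t$.

We first show that a set of large chromatic number contains a tuft whose root precedes its body, however the set is ordered.
A \emph{grading} of a set $X\subseteq V(G)$ is a sequence $(V_1,\dots,V_p)$ of disjoint sets with union $X$ such that $\chi(V_i)\le\tau$ for all $i$.
A broom or tuft is \emph{forward} for this grading if, for some $i$, its root lies in $V_i$ and all its other vertices lie in $V_{i+1}\cup\dots\cup V_p$.

\begin{claim}\label{cla:ordered}
There is a constant $K$ such that every grading of a set $X$ with $\chi(X)>K$ has a forward tuft.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cla:ordered}]
Let $q_0=\tau s$ and $q_\ell=\tau(q_{\ell-1}+1)$ for $\ell\ge1$.
We show by induction on $\ell$ that every grading $(V_1,\dots,V_p)$ of a set $X$ with $\chi(X)>q_\ell$ has a forward induced $(\ell,t)$-broom.

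Colour each $V_i$ with the colours $1,\dots,\tau$.
Taking the vertices of a suitable colour gives a set $X'\subseteq X$ with $\chi(X')\ge\chi(X)/\tau$ such that every $X'\cap V_i$ is independent.
Order $X'$ linearly so that $X'\cap V_i$ precedes $X'\cap V_j$ whenever $i<j$.

If $\ell=0$, then $\chi(X')>s$, so some vertex of $X'$ has at least $s$ later neighbours in $X'$.
These lie in later parts of the grading, and $t$ of them are pairwise non-adjacent, as required.

Now let $\ell\ge1$, and let $X''$ be the set of vertices of $X'$ that have an earlier neighbour in $X'$.
Since $X'\setminus X''$ is independent, $\chi(X'')>q_{\ell-1}$.
For $z\in X''$, let $f(z)$ be the first neighbour of $z$ in $X'$.
Each set $f^{-1}(r)$ is contained in $N(r)$, so these sets, ordered according to $r$, form a grading of $X''$.
By induction, this grading has a forward induced $(\ell-1,t)$-broom $B$.
Let $y$ be its root and let $r=f(y)$.
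For every other vertex $z$ of $B$, the vertex $f(z)$ comes after $r$, and so $z$ is not adjacent to $r$.
Moreover, in the original grading, every vertex $z$ of $B$ lies in a strictly later part than $f(z)$, and hence in a strictly later part than $r$.
Thus adding $r$ to $B$ gives a forward induced $(\ell,t)$-broom with root $r$.
This completes the induction.

Finally, let $K=q_0+\dots+q_{t-1}$ and suppose that $\chi(X)>K$.
Let $X_\ell$ be the set of vertices of $X$ that are not the root of a forward induced $(\ell,t)$-broom.
Restricting the grading to $X_\ell$ shows that $\chi(X_\ell)\le q_\ell$.
Hence some vertex of $X$ lies in none of $X_0,\dots,X_{t-1}$, and it is the root of a forward tuft.
\end{proof}

Next we show that boundedly many neighbourhoods meet all the tufts that grow out of a given neighbourhood.
It will be important that they meet the bodies of these tufts, and not merely the roots.

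\begin{claim}\label{cla:guards}
There is a constant $c$ such that every vertex $x$ belongs to a set $F(x)$ of at most $c$ vertices with the following property: the body of every tuft with root in $N(x)$ meets $N[F(x)]$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cla:guards}]
Let $p=\tau t^2$ and $\varepsilon=1/(2p^2b)$.
Apply Lemma~\ref{lem:spread} to the bodies of the tufts with root in $N(x)$, indexed by the tufts themselves.
If the first outcome holds, then we obtain $F(x)$ by adding $x$ to $F$.

Suppose that the second outcome holds, and draw $p$ tufts independently from its distribution.
Call a drawn tuft \emph{spoiled} if its body meets $N[v]$, where $v$ is $x$ or a vertex of one of the other $p-1$ tufts.
Once the other tufts are fixed, there are at most $pb$ such vertices $v$.
So the probability that some tuft is spoiled is at most $p^2b\varepsilon<1$, and we may fix $p$ tufts none of which is spoiled.

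Their roots are distinct, since each root has a neighbour in its own body and none in the other bodies.
As $\chi(N(x))\le\tau$, some $t^2$ of the roots are pairwise non-adjacent.
The corresponding tufts contradict~\eqref{eq:star}.
\end{proof}

Fix such a set $F(x)$ for every vertex $x$.
For a set $X$, put $F(X)=\bigcup_{x\in X}F(x)$, and write $F^2(x)=F(F(x))$ and $F^3(x)=F(F^2(x))$.

We now define the closure operator.
Call a set $Z\subseteq V(G)$ \emph{closed} if, for every vertex $v$ with $N[v]\not\subseteq Z$, there is a tuft whose root lies in $N[v]\setminus Z$ and whose body is disjoint from $Z\cup N[v]$.
The set $V(G)$ is closed.
The intersection of two closed sets $Z_1$ and $Z_2$ is also closed: if $N[v]\not\subseteq Z_1\cap Z_2$, then $N[v]\not\subseteq Z_i$ for some $i$, and the tuft provided by $Z_i$ serves for $Z_1\cap Z_2$ as well.
Hence every set $R\subseteq V(G)$ is contained in a unique smallest closed set, which we denote by $\cl(R)$.

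\begin{claim}\label{cla:closure}
For every $R\subseteq V(G)$, we have $\chi(\cl(R)\setminus R)\le K$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cla:closure}]
Let $Z_0=R$.
As long as $Z_{i-1}$ is not closed, choose a vertex $v_i$ at which the definition fails, and put $Z_i=Z_{i-1}\cup N[v_i]$.
These sets increase strictly, so we reach a closed set $Z_p$, which contains $\cl(R)$.
The sets $V_i=N[v_i]\setminus Z_{i-1}$ form a grading of $Z_p\setminus R$.
By the choice of $v_i$, no tuft with root in $V_i$ has its body disjoint from $Z_i$.
So this grading has no forward tuft, and Claim~\ref{cla:ordered} gives $\chi(Z_p\setminus R)\le K$.
\end{proof}

It therefore suffices to find a set $R$ of bounded chromatic number with $\cl(R)=V(G)$.
We build $R$ from single vertices and common neighbourhoods.
A \emph{seed} is a pair $(S,\mathcal W)$, where $S\subseteq V(G)$ and $\mathcal W$ is a family of $s$-element subsets of $V(G)$.
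Its \emph{span} and its \emph{cost} are, respectively,
\[
S\cup\bigcup_{W\in\mathcal W}\Gamma(W)\qquad\text{and}\qquad |S|+s|\mathcal W|.
\]
The \emph{closure} of a seed is the closure of its span.
We take unions of seeds coordinatewise.
The cost of a union is at most the sum of the costs, and its closure contains the closure of each of the seeds.

\begin{claim}\label{cla:localseed}
There is a constant $w$ such that, for every vertex $x$, some seed $\sigma(x)$ of cost at most $w$ has $N[x]$ contained in its closure.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cla:localseed}]
Let $\mathcal T$ be the set of tufts whose root lies in $N(x)$ and whose body is disjoint from $N[x]$.
For $i=1,\dots,sb$ in turn, choose a maximal family of pairwise disjoint and anticomplete members of $\mathcal T$ that avoid $D_1\cup\dots\cup D_{i-1}$, and let $D_i$ be the set of all their vertices.
By~\eqref{eq:star}, $|D_i|\le t^2b$.
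Let $D=D_1\cup\dots\cup D_{sb}$, and let $\sigma(x)$ consist of $D$ and the family of all $s$-element subsets of $D$.
Its cost is bounded by a constant.

Every tuft in $\mathcal T$ has a vertex in the span of $\sigma(x)$.
This is clear if the tuft meets $D$.
If it does not, then by maximality it has a neighbour in each of the $sb$ disjoint sets $D_i$.
One of its at most $b$ vertices then has at least $s$ neighbours in $D$, and so lies in the span.

Let $Z$ be the closure of $\sigma(x)$, and suppose that $N[x]\not\subseteq Z$.
Since $Z$ is closed, some tuft has its root in $N[x]\setminus Z$ and its body disjoint from $Z\cup N[x]$.
The root is not $x$, because it has a neighbour in the body.
So this tuft belongs to $\mathcal T$ and is disjoint from $Z$, a contradiction.
\end{proof}

The next two claims show that a closed set containing $N[F(x)]$ must extend well beyond it.
A \emph{route from $x$} is a sequence $(v_0,\dots,v_j)$ with $j\ge0$ and $v_0=x$ that satisfies the conditions below, where for $1\le i\le j$ we put
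\[
A_i=N(v_i)\setminus\bigl(N[F(x)]\cup N[v_1]\cup\dots\cup N[v_{i-1}]\bigr).
\]
\begin{itemize}
\item If $j\ge1$, then $v_1\in N(x)$.
\item For $1\le i<j$, we have $|A_i|\ge s$ and $v_{i+1}\in A_i$.
\end{itemize}
We say that the route \emph{ends at} $v_j$.
Since $N[x]\subseteq N[F(x)]$, every route is an induced path.
Note also that every vertex of $N[x]$ is the end of a route from $x$.

\begin{claim}\label{cla:route}
Let $Z$ be a closed set containing $N[F(x)]$.
If a route from $x$ ends at $v$, then $|N[v]\setminus Z|\le s-1$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cla:route}]
Let the route be $(v_0,\dots,v_j)$.
We prove the claim by induction on $j$, together with the statement that $N[v_j]\subseteq Z$ if $j=0$ or $|A_j|\ge s$.
The case $j=0$ holds because $x\in F(x)$.

Let $j\ge1$.
By induction, $N[v_i]\subseteq Z$ for all $i<j$.
In particular $v_j\in Z$, and $N[v_j]\setminus Z\subseteq A_j$.
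We are done if $|A_j|<s$, so assume that $|A_j|\ge s$, and suppose for a contradiction that $N[v_j]\not\subseteq Z$.
Since $Z$ is closed, there is a tuft $(B_0,\dots,B_{t-1})$ whose root $y$ lies in $A_j$ and whose body is disjoint from $Z\cup N[v_j]$.
This body therefore avoids $N[F(x)]$ and each of $N[v_1],\dots,N[v_j]$.

For each $\ell\in\{0,\dots,t-1\}$, we construct an induced $(\ell,t)$-broom with root $v_1$.
\begin{itemize}
\item If $\ell<j$, take the path $v_1\cdots v_{\ell+1}$ together with $t$ pairwise non-adjacent vertices of $A_{\ell+1}$. These exist because $|A_{\ell+1}|\ge s$.
\item If $\ell\ge j$, take the path $v_1\cdots v_jy$, which has $j$ edges, together with $B_{\ell-j}$.
\end{itemize}
These brooms form a tuft with root $v_1\in N(x)$.
Each vertex of its body lies in some $A_i$ or in the body of $(B_0,\dots,B_{t-1})$, and hence outside $N[F(x)]$.
This contradicts Claim~\ref{cla:guards}.
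\end{proof}

\begin{claim}\label{cla:step}
Suppose that a route from $x$ ends at $v$, and let $W$ be a set of $s$ neighbours of $v$.
Then some vertex of $W$ is the end of a route from a vertex of $F(x)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cla:step}]
Let the route be $(v_0,\dots,v_j)$.
Every vertex of $N[F(x)]$ is the end of a route from a vertex of $F(x)$, so we may assume that $W$ is disjoint from $N[F(x)]$.
In particular, $j\ge1$.

Suppose that some $u\in W$ lies in $N[v_i]$ with $1\le i<j$, and take the least such $i$ for this $u$.
Since $v_1\in N[F(x)]$, and $v_i\in N[v_{i-1}]$ when $i\ge2$, we have $u\ne v_i$.
So $u\in A_i$, and $(v_0,\dots,v_i,u)$ is a route from $x$.

If there is no such $u$, then $W\subseteq A_j$.
Hence $|A_j|\ge s$, and $(v_0,\dots,v_j,u)$ is a route from $x$ for every $u\in W$.
As $x\in F(x)$, the claim holds in both cases.
\end{proof}

The seed $(V(G),\emptyset)$ has closure $V(G)$.
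Among all seeds with closure $V(G)$, choose $(S,\mathcal W)$ of minimum cost, and let $R$ be its span.
The rest of the proof bounds $\chi(R)$.

\begin{claim}\label{cla:singles}
Every vertex has at most $w$ neighbours in $S$. Consequently, $\chi(S)\le w+1$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cla:singles}]
Suppose that $x$ has more than $w$ neighbours in $S$.
Then the union of $(S\setminus N(x),\mathcal W)$ and $\sigma(x)$ is cheaper than $(S,\mathcal W)$.
By Claim~\ref{cla:localseed}, its closure contains $N[x]$, and hence all of $R$.
Its closure therefore contains $\cl(R)=V(G)$, contrary to the choice of $(S,\mathcal W)$.
\end{proof}

For each $W\in\mathcal W$, fix a vertex $x_W\in W$.
For each $a\in R\setminus S$, fix a set $W(a)\in\mathcal W$ with $a\in\Gamma(W(a))$.
Thus $a$ is adjacent to $x_{W(a)}$.
If $a$ has fewer than $s$ neighbours outside $N[F(x_{W(a)})]$, let $E(a)$ be the set of these neighbours; otherwise, let $E(a)=\emptyset$.
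In either case, $|E(a)|\le s-1$.

Define a digraph $\mathcal D$ with vertex set $\mathcal W$ as follows.
For distinct $W,W'\in\mathcal W$, there is an arc from $W$ to $W'$ if there are adjacent vertices $a,a'\in R\setminus S$ such that $W(a)=W$, $W(a')=W'$, and $a'\notin E(a)$.

\begin{claim}\label{cla:exchange}
Every vertex of $\mathcal D$ has at most $c^3w$ out-neighbours.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cla:exchange}]
Fix $W\in\mathcal W$, let $\mathcal O$ be its set of out-neighbours, and put $x=x_W$.
Let $\sigma$ be the union of the seeds $\sigma(z)$ over all $z\in F^3(x)$, and let $Z$ be its closure.
Then $\sigma$ has cost at most $c^3w$.
By Claim~\ref{cla:localseed}, $Z$ contains $N[F(x')]$ for every $x'\in F^2(x)$.

Let $W'\in\mathcal O$, and let $a$ and $a'$ be as in the definition of the arc from $W$ to $W'$.
We first check that $a'$ is the end of a route from a vertex of $F(x)$.
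This is immediate if $a'\in N[F(x)]$.
Otherwise, since $a'\notin E(a)$, the vertex $a$ has at least $s$ neighbours outside $N[F(x)]$, and so $(x,a,a')$ is a route from $x$.

Now $W'$ is a set of $s$ neighbours of $a'$.
By Claim~\ref{cla:step}, some $u\in W'$ is the end of a route from a vertex of $F^2(x)$.
Since $\Gamma(W')\subseteq N(u)$, Claim~\ref{cla:route} gives
\[
|\Gamma(W')\setminus Z|\le s-1.
\]

Modify $(S,\mathcal W)$ as follows.
For each $W'\in\mathcal O$, delete $W'$ from $\mathcal W$ and add the vertices of $\Gamma(W')\setminus Z$ to $S$.
Each of these changes lowers the cost by at least one.
Then take the union with $\sigma$, which raises the cost by at most $c^3w$.
The closure of the new seed contains $Z$, so it contains $\Gamma(W')$ for every $W'\in\mathcal O$.
It therefore contains $R$, and so equals $V(G)$.
By the minimality of $(S,\mathcal W)$, we must have $|\mathcal O|\le c^3w$.
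\end{proof}

We can now colour $R\setminus S$ by giving each vertex $a$ three labels.
\begin{itemize}
\item The first is the colour of $W(a)$ in a $(2c^3w+1)$-colouring of the underlying graph of $\mathcal D$. This exists by Claim~\ref{cla:exchange} and Observation~\ref{obs:outdegree}.
\item The second is the colour of $a$ in a $(2s-1)$-colouring of the graph on $R\setminus S$ that joins $a$ to $a'$ whenever $a'\in E(a)$. This exists by Observation~\ref{obs:outdegree}.
\item The third is the colour of $a$ in a fixed $\tau$-colouring of $G[\Gamma(W(a))]$. This exists because $\Gamma(W)\subseteq N(x_W)$ for each $W\in\mathcal W$.
\end{itemize}
Let $a,a'\in R\setminus S$ be adjacent.
If $W(a)=W(a')$, then their third labels differ.
If $a'\in E(a)$, then their second labels differ.
Otherwise, $\mathcal D$ has an arc from $W(a)$ to $W(a')$, and their first labels differ.
So the labels form a proper colouring of $G[R\setminus S]$.
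Since $\cl(R)=V(G)$, Claims~\ref{cla:closure} and~\ref{cla:singles} give
\[
\chi(G)\le K+(w+1)+\tau(2s-1)(2c^3w+1).
\]
The right-hand side depends only on $t$ and $n$, which completes the induction.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that forbidding a multibroom and a clique leaves no $k$-vertex-critical graphs for large $k$.
Beaton, Cameron, and van Omme~\cite[Open Problem~4.3]{BCvO} asked whether the number of critical graphs can fall from infinite to finite while the class still contains graphs of the larger chromatic number, using only forbidden graphs of small chromatic number.
Replacing the clique by the paw, which is a triangle with a pendant vertex, shows that it can.
The argument needs much less than the full strength of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:paw}
Fix $k\ge4$. For all sufficiently large $t$, there is an $m\ge k$ such that the class of $(M_t,\mathrm{paw})$-free graphs contains infinitely many $m$-vertex-critical graphs and infinitely many $(m+1)$-chromatic graphs, but only finitely many $(m+1)$-vertex-critical graphs.
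\end{corollary}

\begin{proof}
Bollob\'as~\cite{Bollobas} showed that, for some $\Delta=\Delta(k)$, there are graphs of arbitrarily large girth with maximum degree at most $\Delta$ and chromatic number at least $k$.
Their $k$-vertex-critical induced subgraphs contain cycles, and so have unbounded order.
When $t^2>\Delta$ and the girth is at least $4$, these graphs are $(M_t,\mathrm{paw})$-free.
So the class contains infinitely many $k$-vertex-critical graphs.

Every connected paw-free graph is triangle-free or complete multipartite~\cite{Olariu}, and a vertex-critical complete multipartite graph is complete.
By Theorem~\ref{thm:main}, the only $j$-vertex-critical graph in the class is therefore $K_j$ once $j$ is large.
Let $m\ge k$ be the largest integer for which the class contains infinitely many $m$-vertex-critical graphs.
Since $M_t$ contains an induced $P_4$, every complete $(m+1)$-partite graph belongs to the class, and the result follows.
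\end{proof}

Our proof does not settle Conjecture~\ref{conj:GS} for all trees.
One obstacle is Claim~\ref{cla:ordered}, where we must find each branch with its root before all of its other vertices in a given grading.
The induction there can lengthen the path that leads to the root, but it cannot create a second branching vertex.
This suggests the following.

\begin{openproblem}
Which rooted trees $T$ have the following property? For every $\tau$, every graph whose chromatic number is sufficiently large and whose closed neighbourhoods are $\tau$-colourable has a forward induced copy of $T$ for each of its gradings.
\end{openproblem}

The simplest trees beyond our reach are those with two vertices from each of which many brooms grow.

\begin{openproblem}
Does Conjecture~\ref{conj:GS} hold for the trees obtained from two multibrooms by joining their roots with a path?
\end{openproblem}

Finally, Theorem~\ref{thm:main} says nothing about the values of $k$ below its very large bound.

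\begin{openproblem}
Given a multibroom $H$ and an integer $n$, for which $k$ are there only finitely many $k$-vertex-critical $(H,K_n)$-free graphs?
\end{openproblem}

\section*{Declaration of AI-Assisted Content}

The proofs and the text of this paper were produced by an AI model.

\end{document}
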